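# A direct proof of the gradient potential estimate for the planar generalized Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Zhang and Zhou stated a pointwise potential estimate for the shear rate and the pressure of planar Stokes systems with $p$-growth and Dini-BMO coefficients, for $1<p<\infty$. For $p\ge2$ we give a short proof of a stronger estimate. For $1<p<2$ we show that the stated estimate is false, and the same proof gives a corrected one with the best possible exponent. The proof uses no comparison problem, no Gehring lemma and no regularity theory for the homogeneous system.

## 1. Results

Let $\Omega\subset\mathbb R^2$ be open, $1<p<\infty$, $p'=p/(p-1)$, $\mu\ge0$ and $0<\nu\le L$. Let $A:\Omega\times\mathbb R^{2\times2}\to\mathbb R^{2\times2}$ be a Carathéodory function with $A(x,0)=0$ and

$$
\begin{aligned}
(A(x,P)-A(x,Q)):(P-Q)&\ge\nu(\mu^2+|P|^2+|Q|^2)^{\frac{p-2}2}|P-Q|^2,\\
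|A(x,P)-A(x,Q)|&\le L(\mu^2+|P|^2+|Q|^2)^{\frac{p-2}2}|P-Q|.
\end{aligned}\tag{1}
$$

Write $Du$ for the symmetric gradient. We consider $u\in W^{1,p}_{\rm loc}$ with $\operatorname{div}u=0$, and $\pi,F\in L^{p'}_{\rm loc}$, such that

$$
\int (A(x,Du)-F):D\phi=\int\pi\operatorname{div}\phi
\quad\text{for all compactly supported }\phi\in W^{1,p}(\Omega;\mathbb R^2).\tag{2}
$$

Given $x_0$, put $B_r=B_r(x_0)$. The means of $f$ over a set $G$ and over $B_r$ are written $\langle f\rangle_G$ and $\langle f\rangle_r$. Define

$$
\beta_r(x)=\sup_{\xi=\xi^T\ne0}\frac{|A(x,\xi)-\langle A(\cdot,\xi)\rangle_r|}{(\mu^2+|\xi|^2)^{\frac{p-2}2}|\xi|}\le2L,\qquad
\omega(r)=\langle\beta_r\rangle_r,\qquad
\Phi(r)=\big\langle|F-\langle F\rangle_r|^{p'}\big\rangle_r .
$$

### Previous work

The main theorem of Ma, Zhang and Zhou [MZZ, Theorem 1.4] concerns solutions with zero boundary values on a bounded John domain. Let $\bar\omega(r)$ be the supremum of $\omega$ over all centres and all radii at most $r$. They assume $\int_0\bar\omega(r)^\alpha\,dr/r<\infty$, where $\alpha=\hat\sigma/p\in(0,\frac12)$ is given by the formula in their Lemma 3.2. (The words "$\hat\sigma>p$" in their Definition 1.3 conflict with that formula and are a misprint.) They assert that, for a.e. $x_0$ and all $R\le R_0$ with $B_{2R}\subset\Omega$,

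$$
|Du(x_0)|+|\pi(x_0)|^{\frac1{p-1}}\le C\langle\mu+|Du|\rangle_R+C\langle|\pi|\rangle_R^{\frac1{p-1}}+C\int_0^{2R}\Phi(r)^{\frac1p}\frac{dr}r.\tag{3}
$$

Their separate estimate for $u$ itself is not considered here.

The argument in [MZZ] is the only one I know for (3). It solves two auxiliary Dirichlet problems and compares velocity and pressure with each. It also uses Gehring's lemma and the planar decay theorem of Diening, Kaplický and Schwarzacher [DKS], which rests on the second-order estimates of [DK]. For $p\ne2$, its decay estimate [MZZ, Lemma 4.3] contains an error $\varepsilon\langle\mu+|Du|\rangle_r^p$ that is in general not summable over scales.

The linear case was treated by Ma and Zhang [MZ]. Potentials built from $\Phi$ come from Breit, Cianchi, Diening, Kuusi and Schwarzacher [BCDKS], who used $\Phi^{1/p'}$ for the $p$-Laplace system. For $p>2$, the quantity $\Phi^{1/2}$ appears in the gradient continuity criterion of Lee and Ok [LO] for scalar obstacle problems. These works also use comparison problems.

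### What is new

**Theorem 1.** *Let $1<p<\infty$ and $\max\{2,p'\}\le q<\infty$. There is $C=C(p,q,\nu,L)$ such that, for a.e. $x_0$ and every $R$ with $B_{2R}\subset\Omega$ and $\Lambda:=\int_0^R\omega(r)^{1/2}\,dr/r<\infty$,*

$$
|Du(x_0)|^p+|\pi(x_0)-\langle\pi\rangle_{R/2}|^{p'}
\le Ce^{C\Lambda}\bigg[\langle\mu+|Du|\rangle_R^p+\Big(\int_0^{2R}\Phi(r)^{\frac1q}\frac{dr}r\Big)^q\bigg].\tag{4}
$$

For $p\ge2$ this contains the full statement (3). Indeed, $\omega^{1/2}\le(2L)^{1/2-\alpha}\bar\omega^\alpha$, so the hypothesis of [MZZ] gives $\Lambda\le1$ for $R\le R_0$. Now choose $q=p$, use $|\langle\pi\rangle_{R/2}|\le4\langle|\pi|\rangle_R$, and take $p$-th roots. Theorem 1 assumes less about $A$, and for $p>2$ the choice $q=2$ gives a stronger estimate.

For $p<2$ the statement (3) cannot be proved, because it is false.

**Theorem 2.** *Let $1<p<2$. Then (3) fails, even for smooth $A$ independent of $x$ and zero boundary values on a disc. Moreover, (4) fails for every $0<q<p'$. Thus the range of $q$ in Theorem 1 is optimal for these $p$.*

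### Method

We test the equation for $u$ itself. One test shows that the oscillation of $Du$ on a disc is controlled by its oscillation on the surrounding annulus. A second test bounds finite differences of $Du$. In the plane, this bound forces small oscillation on one of many dyadic annuli.

This is the classical idea behind the Courant–Lebesgue lemma and Widman's hole filling [W], applied to differences of fixed size. I also borrow shifted power functions from [DE], curl test functions from [DK], and a summation by parts for $p<2$ in the spirit of [AF].

The main additional device is inequality (12). It pairs the oscillation of $A$ at one point with $Du$ at another. The coefficient error then factors after averaging, so no higher integrability is needed.

## 2. Standard tools

Constants in $\lesssim$ and $\approx$ depend only on $p,q,\nu,L$. Further dependence is shown by a subscript. Put
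$$\tau=2/q\le\min\{1,2/p'\}.$$

**Algebra** (see [DE]). The map $V(P)=(\mu^2+|P|^2)^{(p-2)/4}P$ is a bijection of the space $\mathbb S$ of trace-free symmetric matrices, and

$$
|V(P)-V(Q)|^2\approx(\mu+|P|+|Q|)^{p-2}|P-Q|^2,\qquad \mu^p+|V(P)|^2\approx(\mu+|P|)^p.\tag{5}
$$

To $\xi\in\mathbb S$ we associate $m=\mu+|\xi|$ and the convex function $\varphi$, with conjugate $\varphi^*$, given by
$$\varphi(t)=(m+t)^{p-2}t^2,\qquad \varphi^*(s)\approx(m^{p-1}+s)^{p'-2}s^2 .$$
Both are doubling, uniformly in $m$. Young's inequality reads $st\le\varepsilon\varphi(t)+C_\varepsilon\varphi^*(s)$, and $\varphi^*(\varphi(t)/t)\le\varphi(t)$. Since $\mu+|P|+|\xi|\approx m+|P-\xi|$, (1) and (5) give

$$
\varphi^*(|A(x,P)-A(x,\xi)|)\lesssim\varphi(|P-\xi|)\approx|V(P)-V(\xi)|^2\approx(A(x,P)-A(x,\xi)):(P-\xi).\tag{6}
$$

We also have

$$
\varphi^*(s)\lesssim s^{p'}+(m^p)^{1-\tau}(s^{p'})^\tau,\qquad
\varphi^*(bt^{p-1})\lesssim b(m+t)^p\quad(0\le b\le2L).\tag{7}
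$$

For the first bound, distinguish $s\ge m^{p-1}$ from $s<m^{p-1}$ and use $\tau\le2/p'$. The second follows from convexity.

**Poincaré and Korn inequalities** [DRS, Section 6]. If $G$ is $B_r$ or $B_{2r}\setminus\overline{B_r}$, then for $f,z\in W^{1,p}(G)$, uniformly in $m$ and $r$,

$$
\int_G\varphi\Big(\frac{|f-\langle f\rangle_G|}r\Big)\lesssim\int_G\varphi(|\nabla f|),\qquad
\int_G\varphi(|\nabla z-\langle\nabla z\rangle_G|)\lesssim\int_G\varphi(|Dz-\langle Dz\rangle_G|).
$$

For $p\ge2$ these are just sums of the classical $L^2$ and $L^p$ inequalities, because $\varphi(t)\approx m^{p-2}t^2+t^p$.

**Stream functions.** A divergence-free $W^{1,p}$ field on a disc has the form $\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$ with $\psi\in W^{2,p}$. Put $\mathcal D\psi=D\nabla^\perp\psi$. The operator $\mathcal D$ annihilates $1,x_1,x_2,|x|^2$. By adding a combination of these, we can *normalize $\psi$ on $G$*, so that $\Delta\psi$, $\nabla\psi$ and $\psi$ have mean zero there. The skew part of $\nabla\nabla^\perp\psi$ then has mean zero, and the two inequalities above give

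$$
\int_G\varphi\big(|\nabla^2\psi|+r^{-1}|\nabla\psi|+r^{-2}|\psi|\big)\lesssim\int_G\varphi(|\mathcal D\psi|).\tag{8}
$$

## 3. Estimates at one scale

Put $v=V(Du)$ and

$$
E(r)=\big\langle|v-\langle v\rangle_r|^2\big\rangle_r^{1/2},\qquad
M(r)=\langle(\mu+|Du|)^p\rangle_r,\qquad
K=\omega M+M^{1-\tau}\Phi^\tau+\Phi .
$$

The rescaling $u\mapsto u(x_0+r\,\cdot)/r$ preserves (1), (2) and these quantities. So in this section we work on the unit disc $B_1\Subset\Omega$ and omit the argument $r=1$. Subtracting a constant from $F$, we assume $\langle F\rangle_1=0$.

For $\xi\in\mathbb S$, with its associated $m$ and $\varphi$, put
$$\Sigma=A(x,Du)-F-\langle A(\cdot,\xi)\rangle_1,\qquad k=\varphi^*(\beta m^{p-1}+|F|).$$
By (2),

$$
\int\Sigma:\mathcal D\chi=0\quad\text{for all compactly supported }\chi\in W^{2,p}(B_1).\tag{9}
$$

The field $\Sigma$ differs from $A(x,Du)-A(x,\xi)$ by at most $\beta m^{p-1}+|F|$. Hence (6) and Young's inequality give

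$$
\varphi^*(|\Sigma|)\lesssim|v-V(\xi)|^2+k,\qquad |v-V(\xi)|^2\lesssim\Sigma:(Du-\xi)+Ck.\tag{10}
$$

By (7) and Jensen's inequality,

$$
\int_{B_1}k\lesssim\omega m^p+(m^p)^{1-\tau}\Phi^\tau+\Phi.\tag{11}
$$

**Lemma 3 (an annulus controls its disc).** *For $0<\rho\le\frac14$ and $T=B_{2\rho}\setminus\overline{B_\rho}$,*
$$E(\rho)^2\lesssim\big\langle|v-\langle v\rangle_T|^2\big\rangle_T+\rho^{-4}K .$$

*Proof.* Choose $\xi$ with $V(\xi)=\langle v\rangle_T$. Then $m^p\lesssim\rho^{-2}M$, so $\int_{B_1}k\lesssim\rho^{-2}K$.

Take $\psi$ with $\mathcal D\psi=Du-\xi$, normalized on $T$. Take $\eta\in C_c^\infty(B_{2\rho})$ with $\eta=1$ on $B_\rho$ and $|\nabla^i\eta|\lesssim\rho^{-i}$ for $i\le2$. By (9), Young's inequality, (10), (8) and (6),

$$
\int_{B_\rho}\Sigma:(Du-\xi)=-\int_T\Sigma:\mathcal D(\eta\psi)
\le\int_T\big[\varphi^*(|\Sigma|)+\varphi(|\mathcal D(\eta\psi)|)\big]
\lesssim\int_T\big[|v-V(\xi)|^2+k\big].
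$$

Apply the second inequality of (10) on $B_\rho$ and divide by $\rho^2$. ∎

**Lemma 4 (averaged differences).** *For $0<\delta\le\frac18$, put*
$$e(x)=\frac1{\delta^2|B_\delta|}\int_{|h|<\delta}|v(x+h)-v(x)|^2\,dh .$$
*Then $\int_{B_{1/2}}e\le CE^2+C_\delta K$, with $C$ independent of $\delta$.*

*Proof.* Choose $\xi$ with $V(\xi)=\langle v\rangle_1$. Then $m^p\lesssim M$ and $\int_{B_1}k\lesssim K$. Take $\psi$ with $\mathcal D\psi=Du-\xi$, normalized on $B_1$.

For $|h|<\delta$ write $\partial_hf=(f(\cdot+h)-f)/\delta$. For $x\in B_{3/4}$ put $y=x+h$, $P=Du(x)$, $Q=Du(y)$, and

$$
\chi=\partial_h\psi,\qquad Z=|\chi|+|\nabla\chi|,\qquad g=|P-\xi|+|Q-\xi|,\qquad w=(\mu+|P|+|Q|)^{p-2}.
$$

Products of $w$ with $|\partial_hDu|$ are read as zero where $P=Q$. Note that $|\partial_hDu|\le g/\delta$ and $\mu+|P|+|Q|\le2(m+g)$. Since $|\partial_hf(x)|\le\int_0^1|\nabla f(x+th)|\,dt$, Jensen's inequality, (8) and (6) give
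$$\int_{B_{3/4}}\big[\varphi(Z)+\varphi(g)\big]\lesssim E^2 .$$

*Step 1: the coefficients.* If $|P|\le|Q|$, put $(z,P_*)=(y,P)$. Otherwise put $(z,P_*)=(x,Q)$. In both cases $\partial_h\Sigma=S+\Gamma/\delta$, where

$$
S=\frac{A(z,Q)-A(z,P)}\delta,\qquad \Gamma=A(y,P_*)-A(x,P_*)-F(y)+F(x).
$$

By (1), $S:\partial_hDu\gtrsim w|\partial_hDu|^2$ and $|S|\lesssim w|\partial_hDu|$. Because $|P_*|=\min\{|P|,|Q|\}$,

$$
|\Gamma|\le\beta(x)(\mu+|Du(y)|)^{p-1}+\beta(y)(\mu+|Du(x)|)^{p-1}+|F(x)|+|F(y)|.\tag{12}
$$

Let $J_h=\int_{B_{3/4}}\varphi^*(\delta^{-2}|\Gamma|)\,dx$. Integrating in $h$ makes $x$ and $y$ independent variables. So by (7) and (11),

$$
\int_{|h|<\delta}J_h\,dh\le C_\delta\int_{B_1}\!\int_{B_1}\big[\beta(x)(m+|Du(y)|)^p+\varphi^*(|F(x)|)\big]\,dx\,dy\le C_\delta K.\tag{13}
$$

*Step 2: the test function.* Fix $\eta\in C_c^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Put $I_h=\int\eta^4w|\partial_hDu|^2$. By (5) and (13), it suffices to prove

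$$
I_h\lesssim E^2+K+J_h.\tag{14}
$$

The product rule gives $\mathcal D(\eta^4\chi)=\eta^4\partial_hDu+H$, where $H$ is supported in $B_{3/4}$ and
$$|H|\lesssim\eta^2Z,\qquad|\nabla H|\lesssim|\nabla^2(\eta^2\chi)|+Z .$$
Testing (9) with $\partial_{-h}(\eta^4\chi)$ gives $\int\partial_h\Sigma:\mathcal D(\eta^4\chi)=0$. Therefore

$$
I_h\lesssim\int_{B_{3/4}}\delta^{-2}|\Gamma|\,g+\Big|\int\partial_h\Sigma:H\Big|
\lesssim E^2+J_h+\Big|\int\partial_h\Sigma:H\Big| .
$$

*Step 3: the last term.* If $p\ge2$, then $wZ^2\lesssim(m+g)^{p-2}Z^2\le\varphi(g)+\varphi(Z)$. Hence

$$
\Big|\int\partial_h\Sigma:H\Big|\lesssim\int_{B_{3/4}}\big[\eta^2w|\partial_hDu|Z+\delta^{-1}|\Gamma|Z\big]\le\varepsilon I_h+C_\varepsilon(E^2+J_h).
$$

If $p<2$, move the difference onto $H$. By Young's and Jensen's inequalities and (10),

$$
\Big|\int\partial_h\Sigma:H\Big|=\Big|\int\Sigma:\partial_{-h}H\Big|\le C_\varepsilon(E^2+K)+\varepsilon\int\varphi(|\nabla H|).
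$$

For these $p$ we have $\varphi(t)\lesssim\varphi(g)+wt^2$, as one sees by distinguishing $t\le g$ from $t>g$. Korn's inequality for the compactly supported field $\nabla^\perp(\eta^2\chi)$ thus gives

$$
\int\varphi(|\nabla H|)\lesssim\int_{B_{3/4}}\big[\varphi(\eta^2|\partial_hDu|)+\varphi(Z)\big]\lesssim I_h+E^2 .
$$

Since $I_h<\infty$, in both cases a small $\varepsilon$ gives (14). ∎

**Lemma 5 (decay).** *There is $\delta=\delta(p,q,\nu,L)\in(0,\frac18]$ such that, for some $\rho\in[\delta,\frac14]$ depending on the solution,*
$$E(\rho)\le\tfrac12E+CK^{1/2}.$$

*Proof.* Let $\delta=2^{-N-1}$ with $N\ge2$, and let $v_\delta$ be a standard mollification of $v$ at scale $\delta$. The kernel has integral one and its gradient has integral zero. So, by the Cauchy–Schwarz inequality,
$$\delta^{-2}|v-v_\delta|^2+|\nabla v_\delta|^2\lesssim e\quad\text{on }B_{1/2}.$$

The $N$ annuli $T=B_{2\rho}\setminus\overline{B_\rho}$ with $\rho=2^{-2},\dots,2^{-N-1}$ are disjoint subsets of $B_{1/2}$. One of them satisfies $\int_Te\le N^{-1}\int_{B_{1/2}}e$. In two dimensions $|T|\approx\rho^2$, so Poincaré's inequality for $v_\delta$ gives

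$$
\big\langle|v-\langle v\rangle_T|^2\big\rangle_T\lesssim\int_T\big[\rho^{-2}|v-v_\delta|^2+|\nabla v_\delta|^2\big]\lesssim\int_Te .
$$

Lemmas 3 and 4 now give $E(\rho)^2\le CN^{-1}E^2+C_\delta K$. Choose $N\ge4C$. ∎

The next two routine estimates recover the pressure and the $L^1$ mean in (4).

**Lemma 6 (pressure).** *With the first term on the right read as zero if $M=0$,*
$$\big\langle|\pi-\langle\pi\rangle_1|\big\rangle_1\lesssim M^{\frac12-\frac1p}E+\omega^{\frac12}M^{\frac1{p'}}+\Phi^{\frac1{p'}} .$$

*Proof.* Let $s=\min\{2,p'\}$ and $V(\xi)=\langle v\rangle_1$, so that $M\approx m^p+E^2$. By Bogovskiĭ's theorem [B], every $f\in L^{s'}(B_1)$ with mean zero equals $\operatorname{div}\phi$ for some $\phi\in W^{1,s'}_0(B_1)$ with $\|\nabla\phi\|_{s'}\lesssim\|f\|_{s'}$. Since $s'\ge p$, such $\phi$ are admissible in (2). By duality and $\beta\le2L$,

$$
\|\pi-\langle\pi\rangle_1\|_s\lesssim\|\Sigma\|_s\lesssim\|A(\cdot,Du)-A(\cdot,\xi)\|_s+\omega^{1/2}m^{p-1}+\Phi^{1/p'} .
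$$

By (1) and (5),
$$|A(x,Du)-A(x,\xi)|\lesssim(m+|Du|)^{\frac{p-2}2}|v-V(\xi)| .$$
For $p\ge2$, Hölder's inequality bounds the $L^{p'}$ norm of the right side by $CM^{1/2-1/p}E$.

For $p<2$, the right side is at most $m^{(p-2)/2}|v-V(\xi)|$. It is also at most $C|v-V(\xi)|^{2/p'}$, because $|v-V(\xi)|\lesssim(m+|Du|)^{p/2}$. Its $L^2$ norm is therefore bounded by a constant times
$$\min\{m^{\frac{p-2}2}E,\;E^{\frac2{p'}}\}=\max\{m^p,E^2\}^{\frac12-\frac1p}E\approx M^{\frac12-\frac1p}E .\qquad∎$$

**Lemma 7 (initial energy).** $M(\frac12)\lesssim\langle\mu+|Du|\rangle_1^p+\Phi$.

*Proof.* Fix $a\in(1,p)$ with $W^{1,a}(B_1)\subset L^p(B_1)$. Let $\frac12\le s<t\le1$. Take $\psi$ with $\mathcal D\psi=Du$, normalized on $B_t$, and a standard cutoff $\eta$ between $B_s$ and $B_t$. Sobolev's inequality and the $L^a$ version of (8) give
$$\|\mathcal D(\eta\psi)-\eta Du\|_p\lesssim(t-s)^{-2}\|Du\|_{L^a(B_t)} .$$

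Put $f(t)=\int_{B_t}|Du|^p$ and test (9), for $\xi=0$, with $\eta\psi$. By (1) and Young's inequality,
$$f(s)\le\tfrac14f(t)+C(t-s)^{-2p}\|Du\|_{L^a(B_t)}^p+C(\mu^p+\Phi).$$
Interpolate $L^a$ between $L^1$ and $L^p$ and use Young's inequality again. For some $b=b(p)>0$ this gives
$$f(s)\le\tfrac12f(t)+C(t-s)^{-b}\big(\|Du\|_{L^1(B_1)}^p+\mu^p+\Phi\big).$$
Iterate along the radii $1-\theta^i/2$, $i\ge0$, where $\theta\in(0,1)$ and $\theta^b=\frac34$. The resulting geometric series converges, and $f$ is bounded, so the claim follows. ∎

## 4. Proof of Theorem 1

Let $x_0$ be a Lebesgue point of $v$ and $\pi$. We may assume that $W=\int_0^{2R}\Phi^{1/q}\,dr/r$ is finite. Starting from $r_0=R/2$, Lemma 5 gives radii with $\delta\le r_{j+1}/r_j\le\frac14$ and
$$E_{j+1}\le\tfrac12E_j+CK_j^{1/2},$$
where the subscript $j$ means evaluation at $r_j$.

For $r\le r'\le2r$, the triangle inequality gives $\omega(r)\lesssim\omega(r')$ and $\Phi(r)\lesssim\Phi(r')$. Integrating over the disjoint intervals $(r_j,2r_j)$ and $(R,2R)$, we get

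$$
\sum_j\omega_j^{1/2}\lesssim\Lambda,\qquad\Phi(R)^{1/q}+\sum_j\Phi_j^{1/q}\lesssim W.\tag{15}
$$

Put
$$U_j=\mu^{p/2}+|\langle v\rangle_{r_j}|+4\delta^{-1}E_j\approx M_j^{1/2}.$$
Since $|\langle v\rangle_{r_{j+1}}-\langle v\rangle_{r_j}|\le\delta^{-1}E_j$, the decay inequality yields

$$
U_{j+1}\le\big[U_j-E_j+C\omega_j^{1/2}U_j+CU_j^{1-\tau}\Phi_j^{1/q}\big]+C\Phi_j^{1/2},
$$

and the bracket is nonnegative. The function $t^\tau$ is subadditive and lies below its tangent at $U_j$. Hence

$$
U_{j+1}^\tau+\tau U_j^{\tau-1}E_j\le(1+C\omega_j^{1/2})U_j^\tau+C\Phi_j^{1/q}.
$$

(If $U_j=0$, then $U_{j+1}=0$, and we read $U_j^{\tau-1}E_j$ as zero.) Thus $Y_j=U_j^\tau+\tau\sum_{i<j}U_i^{\tau-1}E_i$ satisfies $Y_{j+1}\le(1+C\omega_j^{1/2})Y_j+C\Phi_j^{1/q}$. Iterating and using (15), we obtain

$$
\sup_jU_j^\tau+\sum_j\big(U_j^{\tau-1}E_j+\omega_j^{1/2}U_j^\tau+\Phi_j^{1/q}\big)\le X:=Ce^{C\Lambda}(U_0^\tau+W).\tag{16}
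$$

For the shear rate, (5) and (16) give
$$|Du(x_0)|^p\lesssim\mu^p+|v(x_0)|^2\lesssim\sup_jU_j^2\le X^q .$$

For the pressure, Lemma 6, (16) and $q\ge p'$ give

$$
\begin{aligned}
\big\langle|\pi-\langle\pi\rangle_{r_j}|\big\rangle_{r_j}
&\lesssim U_j^{2/p'-1}E_j+\omega_j^{1/2}U_j^{2/p'}+\Phi_j^{1/p'}\\
&\le X^{q/p'-1}\big(U_j^{\tau-1}E_j+\omega_j^{1/2}U_j^\tau+\Phi_j^{1/q}\big).
\end{aligned}
$$

The left side is at least $\delta^2|\langle\pi\rangle_{r_{j+1}}-\langle\pi\rangle_{r_j}|$. Summing over $j$ gives $|\pi(x_0)-\langle\pi\rangle_{R/2}|^{p'}\lesssim X^q$.

Finally, $X^q\lesssim e^{C\Lambda}(M(R/2)+W^q)$. By Lemma 7 and (15), $M(R/2)\lesssim\langle\mu+|Du|\rangle_R^p+W^q$. This proves (4). ∎

## 5. Proof of Theorem 2

Let $\Omega=B_1(0)$ and $A(\xi)=(1+|\xi|^2)^{(p-2)/2}\xi$. This map satisfies (1) with $\mu=1$ and has $\bar\omega=0$. It is globally Lipschitz because $p<2$.

Put $\ell(x)=\log\log(1/|x|)$. Take $\zeta\in C_c^\infty(B_{1/4}(0))$ with $\zeta=1$ on $B_{1/8}(0)$, and define

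$$
u=\nabla^\perp(\zeta\ell\,x_1x_2),\qquad\pi=\zeta\ell,\qquad F=A(Du)-\pi\,\mathrm{Id}.
$$

On $B_{1/8}(0)$ we have $|\nabla^i\ell|\le C|x|^{-i}/\log(1/|x|)$ for $i=1,2,3$. Hence, on that disc,

$$
Du=\ell\,\mathrm{diag}(-1,1)+O(1),\qquad|\nabla F|\le C\gamma,\qquad\gamma(x):=\frac1{|x|\log(1/|x|)} .
$$

So $u\in W_0^{1,p}(\Omega)$ is divergence free, $\pi,F\in L^{p'}(\Omega)$, $F$ is symmetric, and (2) holds identically. Both $|Du|$ and $\pi$ tend to infinity at the origin.

Fix any $R\le\frac1{24}$, and let $|x_0|<R$ and $r\le2R$. Put $a=2p'/(p'+2)\in(1,2)$. On $B_{1/8}(0)$, the function $F$ lies in $W^{1,a}$ and $\gamma$ is radially decreasing. The Sobolev–Poincaré inequality therefore gives

$$
\Phi(r)^{1/p'}\le Cr\,\langle\gamma^a\rangle_{B_r(x_0)}^{1/a}\le Cr\,\langle\gamma^a\rangle_{B_r(0)}^{1/a}\le\frac C{\log(1/r)} .
$$

For $0<q<p'$ it follows that, uniformly in $x_0$,

$$
\int_0^{2R}\Phi(r)^{1/q}\frac{dr}r\le C\int_0^{2R}\Big(\log\frac1r\Big)^{-p'/q}\frac{dr}r<\infty .
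$$

This includes $q=p$, since $p<2<p'$. The means in (3) and (4) are also bounded uniformly for $|x_0|<R$. So the right sides stay bounded while the left sides tend to infinity as $x_0\to0$. Whatever the constant, both inequalities fail on a set of positive measure. ∎

## References

- **[AF]** E. Acerbi, N. Fusco, *Regularity for minimizers of non-quadratic functionals: the case $1<p<2$*, J. Math. Anal. Appl. 140 (1989), 115–135.
- **[B]** M. E. Bogovskiĭ, *Solution of the first boundary value problem for the equation of continuity of an incompressible medium*, Dokl. Akad. Nauk SSSR 248 (1979), 1037–1040.
- **[BCDKS]** D. Breit, A. Cianchi, L. Diening, T. Kuusi, S. Schwarzacher, *Pointwise Calderón–Zygmund gradient estimates for the $p$-Laplace system*, J. Math. Pures Appl. 114 (2018); arXiv:1510.02612.
- **[DE]** L. Diening, F. Ettwein, *Fractional estimates for non-differentiable elliptic systems with general growth*, Forum Math. 20 (2008), 523–556.
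- **[DK]** L. Diening, P. Kaplický, *$L^q$ theory for a generalized Stokes system*, Manuscripta Math. 141 (2013), 333–361.
- **[DKS]** L. Diening, P. Kaplický, S. Schwarzacher, *Campanato estimates for the generalized Stokes system*, Ann. Mat. Pura Appl. 193 (2014); arXiv:1211.3893.
- **[DRS]** L. Diening, M. Růžička, K. Schumacher, *A decomposition technique for John domains*, Ann. Acad. Sci. Fenn. Math. 35 (2010), 87–114.
- **[LO]** S. Lee, J. Ok, *Gradient continuity for $p$-Laplacian obstacle problems under mean oscillation conditions*, arXiv:2607.07018.
- **[MZ]** L. Ma, Z. Zhang, *Wolff type potential estimates for stationary Stokes systems with Dini-BMO coefficients*, arXiv:1904.06684.
- **[MZZ]** L. Ma, Z. Zhang, F. Zhou, *Nonlinear potential estimates for generalized Stokes system*, arXiv:2108.03796. Statements and numbering refer to the August 2021 version.
- **[W]** K.-O. Widman, *Hölder continuity of solutions of elliptic systems*, Manuscripta Math. 5 (1971), 299–308.
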